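\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bvp}{\bm{\varphi}}
\newcommand{\bPsi}{\bm{\Psi}}
\newcommand{\Oeta}{\Omega_{\eta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
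\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}_{\ell,R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak solutions for Oldroyd-B fluid-structure interaction]{A direct Galerkin construction of weak solutions for polymeric fluid-structure interaction of Oldroyd-B type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mensah's theorem that a two-dimensional Oldroyd-B fluid with stress diffusion, enclosed by a viscoelastic shell of arbitrary reference shape, has a weak solution for as long as the shell does not degenerate. The only approximation is the Galerkin system of the full nonlinear problem. We need no linearisation, no regularisation of the geometry, no fixed-point argument and no compactness theorem for moving domains. The proof also shows that the polymer density and the extra stress tensor remain nonnegative.
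\end{abstract}

\maketitle

\section{Introduction}

The Oldroyd-B system describes a dilute solution of polymer molecules, idealised as Hookean dumbbells, in a viscous solvent. When the solution fills a container with a flexible wall, the fluid domain is one of the unknowns. Mensah \cite[Theorem 2.2]{M} proved that in two dimensions this problem has a weak solution for large data and an arbitrary reference domain. We give a shorter, self-contained proof of that theorem. The further results of \cite{M}, on strong solutions and weak-strong uniqueness, are neither used nor reproved here.

\subsection{Geometric setup and equations of motion}

Let $\omega$ be a periodic interval. Let $\Omega\subset\R^2$ be a bounded domain whose boundary is parametrised by an injective $\bvp\in C^4(\omega;\R^2)$ with $\partial_y\bvp\neq0$. We write $\bn$ for the outer unit normal and define the curvature $\kappa$ by $\partial_y\bn=\kappa\,\partial_y\bvp$. Fix $L>0$ such that $(y,s)\mapsto\bvp(y)+s\bn(y)$ is a diffeomorphism from $\omega\times(-L,L)$ onto the tubular neighbourhood $S_L$ of $\partial\Omega$. In particular, $1+\kappa s>0$ for $|s|<L$. Functions of $y$ or $s$ are also regarded as functions on $S_L$. A displacement $\eta:\omega\to(-L,L)$ determines the domain
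\[
\Oeta=(\Omega\setminus S_L)\cup\{\bvp(y)+s\bn(y):\ y\in\omega,\ -L<s<\eta(y)\},
\]
whose boundary is parametrised by $\bvp_\eta=\bvp+\eta\bn$ and has outer normal $\bn_\eta$.

Let $I=(0,T)$. The unknowns are the displacement $\eta$, the velocity $\bu$, the pressure $p$, the polymer density $\rho$ and the symmetric extra stress tensor $\bT$. As in \cite{M}, all physical constants are normalised to one. With
\[
D_t=\partial_t+\bu\cdot\nabla,\qquad \bG=(\nabla\bu)\bT+\bT(\nabla\bu)^\top-2(\bT-\rho\mathbb I),
\]
the equations in $\Omega_{\eta(t)}$, $t\in I$, are
\begin{equation}\label{bulk}
\Div\bu=0,\quad D_t\bu=\Delta\bu-\nabla p+\bff+\Div\bT,\quad D_t\rho=\Delta\rho,\quad D_t\bT=\Delta\bT+\bG.
\end{equation}
Both $\rho$ and $\bT$ satisfy homogeneous Neumann conditions. With $\mathbb S=\nabla\bu+(\nabla\bu)^\top-p\mathbb I+\bT$, the shell obeys
\begin{equation}\label{shell}
\partial_t^2\eta-\partial_t\partial_y^2\eta+\partial_y^4\eta=g-(\mathbb S\bn_\eta)\circ\bvp_\eta\cdot\bn\,|\partial_y\bvp_\eta|,
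\qquad \bu\circ\bvp_\eta=(\partial_t\eta)\bn
\end{equation}
on $I\times\omega$. The initial values of $(\eta,\partial_t\eta,\bu,\rho,\bT)$ are $(\eta_0,\eta_\star,\bu_0,\rho_0,\bT_0)$.

On fixed domains, the two-dimensional theory rests on an energy balance containing $\tr\bT$ and on an $L^2$-estimate for $\bT$; see Barrett and Boyaval \cite{BB} and Constantin and Kliegl \cite{CK}. We use the same two estimates, as does \cite{M}. In the constructions of weak solutions in \cite{BB,BLS}, the positivity of $\bT$ comes from a regularised logarithmic energy.

On moving domains, the usual construction is that of Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG} and of Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR}. One prescribes and mollifies the geometry and the advecting field, solves a linear problem in a Piola-transformed Galerkin basis, restores the coupling by a fixed-point theorem, and removes the mollification. Time splitting \cite{MC} is an alternative. The proof in \cite{M} is of the first kind. It involves two nested Galerkin limits, a Banach fixed point, a set-valued fixed point and a regularisation limit, and it appeals twice to the compactness theory of Muha and Schwarzacher \cite{MS}.

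The closest scheme to ours that we know of is due to M\^indril\u{a} \cite{Mi}, who builds on \cite{MiS} and couples the geometry to the solution at the Galerkin level, for a time-periodic Newtonian flow under a flat plate. That proof still uses a Leray--Schauder fixed point, regularisation parameters and a compactness argument on the moving domain. A Galerkin construction for a related Newtonian model in a planar layer was given earlier by Guidorzi, Padula and Plotnikov \cite{GPP}.

\subsection{Work plan}

Section \ref{sec:main} states the theorem, and Section \ref{sec:apriori} derives its estimates from three basic inequalities. The construction in Section \ref{sec:weak} rests on three observations.

First, for a one-dimensional shell the Piola transform is an isomorphism of $W^{1,2}$ as soon as $\eta$ has finite bending energy. The velocities of the fluid and the shell can therefore be sought in one fixed linear space, without smoothing $\eta$. The fully coupled Galerkin system is then an ordinary differential equation, and Hopf's compactness argument for a fixed domain \cite{H} applies to it. Piola transforms with unsmoothed displacements appear in the uniqueness results \cite{GGP,SS}, and \cite{SS} also exploits, as we do, that $\eta$ is independent of the transversal variable.

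Second, the Piola transform puts $\partial_y^2\eta$ into the test functions, so this quantity has to converge strongly. Such convergence is obtained in other settings in \cite{MS} and, with the same motivation, by M\^indril\u{a} and Roy \cite{MR}. Here it follows from a single test with the difference of two Galerkin approximations.

Third, the sign of $\bT$ is not needed for a short time. We prove it for the limit, by the classical device of testing with the negative part, and only then use it to continue the solution.

\section{Preliminaries and main result}\label{sec:main}

A norm without subscript is the $L^2$-norm over $\Oeta$ or $\omega$. We omit the measures in integrals, and suprema in time are essential suprema. The notation $F\lesssim G$ means $F\le cG$ for a constant $c$. For a matrix, $\bT\ge0$ means symmetric and positive semidefinite.

For $0<\ell<L$ and $R>0$ let
\[
\cM=\{\eta\in W^{2,2}(\omega):\ \|\eta\|_{L^\infty}\le\ell,\ \|\partial_y^2\eta\|\le R\}.
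\]
This set is bounded in $W^{2,2}(\omega)$ and compact in $C^1(\omega)$. Choose $\chi\in C^\infty([-L,0])$, depending only on $\ell$ and $L$, with $\chi=0$ near $-L$, $\chi=1$ near $0$ and $0\le\chi'<1/\ell$. For $\eta\in\cM$, the Hanzawa transform is
\[
\bPsi_\eta(\bvp+s\bn)=\bvp+r\bn,\qquad r=s+\chi(s)\eta(y),
\]
extended by the identity outside the compact collar $\Sigma=\{\bvp+s\bn:s\in\operatorname{supp}\chi\}$. Differentiating in $s$ and $y$ gives
\begin{equation}\label{hanzawa}
\begin{gathered}
(\nabla\bPsi_\eta)\bn=(\partial_sr)\bn,\qquad
(1+\kappa s)(\nabla\bPsi_\eta)\partial_y\bvp=(1+\kappa r)\partial_y\bvp+\chi(\partial_y\eta)\bn,\\
J_\eta:=\det\nabla\bPsi_\eta=\frac{(1+\kappa r)\,\partial_sr}{1+\kappa s}.
\end{gathered}
\end{equation}
Since $\partial_sr\ge1-\ell\max\chi'>0$, the map $\bPsi_\eta:\overline\Omega\to\overline{\Oeta}$ is a $C^1$-diffeomorphism, uniformly bi-Lipschitz for $\eta\in\cM$. It transfers Ladyzhenskaya's inequality from $\Omega$ to $\Oeta$:
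\begin{equation}\label{lady}
\|v\|_{L^4(\Oeta)}^2\le c(\Omega,L,\ell,R)\,\|v\|\,\|v\|_{W^{1,2}(\Oeta)}.
\end{equation}

\subsection{The concept of solution and the main result}

We assume that
\begin{equation}\label{data}
\begin{gathered}
\bff\in L^2(I;L^2_{\mathrm{loc}}(\R^2)),\quad g\in L^2(I\times\omega),\quad
\eta_0\in W^{2,2}(\omega),\quad\|\eta_0\|_{L^\infty}<L,\quad\eta_\star\in L^2(\omega),\\
\bu_0,\rho_0,\bT_0\in L^2(\Omega_{\eta_0}),\quad\Div\bu_0=0,\quad\bu_0\circ\bvp_{\eta_0}=\eta_\star\bn,\quad\rho_0\ge0,\quad\bT_0\ge0.
\end{gathered}
\end{equation}
Put
\[
\cE=\|\bu\|^2+\|\partial_t\eta\|^2+\|\partial_y^2\eta\|^2,\qquad
\cD=\|\nabla\bu\|^2+\|\partial_t\partial_y\eta\|^2,
\]
and let $\cE_0$ be the value of $\cE$ on the initial data. By \emph{test functions} we mean
\[
\bphi,\psi,\bY\in L^\infty(I;W^{1,2}(\R^2))\cap W^{1,2}(I;L^2(\R^2)),\qquad
\phi\in L^\infty(I;W^{2,2}(\omega))\cap W^{1,2}(I;L^2(\omega))
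\]
such that $\Div\bphi=0$ in $\Oeta$ and $\bphi\circ\bvp_\eta=\phi\bn$ for a.e.\ $t$.

\begin{definition}[Weak solution]\label{def}
A quadruple $(\eta,\bu,\rho,\bT)$ is a \emph{weak solution} of \eqref{bulk}--\eqref{shell} on $I$ if it has the properties (a)--(f) below. The identities (b)--(d) are required for all test functions and all $t\in I$ outside one null set, with the terms at time $0$ evaluated on the initial data.
\begin{itemize}
\item[(a)] We have $\eta(0)=\eta_0$, $\|\eta\|_{L^\infty(I\times\omega)}<L$, $\Div\bu=0$, $\bu\circ\bvp_\eta=(\partial_t\eta)\bn$, $\bT=\bT^\top$ and
\begin{gather*}
\eta\in W^{1,\infty}(I;L^2(\omega))\cap W^{1,2}(I;W^{1,2}(\omega))\cap L^\infty(I;W^{2,2}(\omega)),\\
\bu,\rho,\bT\in L^\infty(I;L^2(\Oeta))\cap L^2(I;W^{1,2}(\Oeta)).
\end{gather*}
\item[(b)] The density satisfies
\[
\Big[\int_{\Oeta}\rho\psi\Big]_0^t=\int_0^t\!\int_{\Oeta}(\rho D_t\psi-\nabla\rho\cdot\nabla\psi).
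\]
\item[(c)] The extra stress satisfies
\[
\Big[\int_{\Oeta}\bT:\bY\Big]_0^t=\int_0^t\!\int_{\Oeta}(\bT:D_t\bY-\nabla\bT:\nabla\bY+\bG:\bY).
\]
\item[(d)] The solvent and the shell satisfy
\begin{align*}
\Big[\int_{\Oeta}\bu\cdot\bphi+\int_\omega\partial_t\eta\,\phi\Big]_0^t
&=\int_0^t\!\int_{\Oeta}\big(\bu\cdot D_t\bphi-(\nabla\bu+\bT):\nabla\bphi+\bff\cdot\bphi\big)\\
&\quad+\int_0^t\!\int_\omega\big(\partial_t\eta\,\partial_t\phi-\partial_t\partial_y\eta\,\partial_y\phi-\partial_y^2\eta\,\partial_y^2\phi+g\phi\big).
\end{align*}
\item[(e)] With a constant depending only on an upper bound for $T$,
\[
\sup_I\Big(\cE+\int_{\Oeta}\tr\bT\Big)+\int_I\Big(\cD+\int_{\Oeta}\tr\bT\Big)
\lesssim\cE_0+\int_{\Omega_{\eta_0}}(\tr\bT_0+T\rho_0)+\int_I(\|\bff\|^2+\|g\|^2).
\]
\item[(f)] With $c$ depending only on the constant in \eqref{lady} for the domains $\Omega_{\eta(t)}$,
\begin{multline*}
\sup_I(\|\rho\|^2+\|\bT\|^2)+\int_I\big(\|\rho\|_{W^{1,2}(\Oeta)}^2+\|\bT\|_{W^{1,2}(\Oeta)}^2\big)\\
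\lesssim\|\rho_0\|^2+(\|\bT_0\|^2+T\|\rho_0\|^2)\exp\Big(c\int_I\|\nabla\bu\|^2\Big).
\end{multline*}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
For all data satisfying \eqref{data} there is a quadruple $(\eta,\bu,\rho,\bT)$ with $\rho\ge0$ and $\bT\ge0$ for which one of the following holds.
\begin{itemize}
\item[(i)] It is a weak solution on $I$.
\item[(ii)] The shell degenerates at a time $T_*\in(0,T]$. That is, the quadruple is a weak solution on $(0,T')$ for every $T'<T_*$, and $\|\eta(t)\|_{L^\infty}\to L$ as $t\uparrow T_*$.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.2]{M}. Alternative (ii) spells out the proviso on degeneracy that is stated in the abstract and the conclusion of \cite{M}. Definition \ref{def} implies \cite[Definition 2.1]{M}, because the smooth test functions used there belong to our class after a cut-off outside $\Omega\cup S_L$. We only assume $\bT_0\ge0$ instead of $\bT_0>0$, and we also prove the sign conditions, which \cite{M} leaves out of the notion of solution.
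\end{remark}

\section{A priori estimates}\label{sec:apriori}

Both the approximate solutions and their limit will satisfy, for a.e.\ $t$,
\begin{align}
\cE(t)+2\int_0^t\cD&\le\cE_0+2\int_0^t\Big(\int_{\Oeta}(\bff\cdot\bu-\bT:\nabla\bu)+\int_\omega g\,\partial_t\eta\Big),\label{E1}\\
\|\rho(t)\|^2+2\int_0^t\|\nabla\rho\|^2&\le\|\rho_0\|^2,\label{E2}\\
\|\bT(t)\|^2+2\int_0^t\|\nabla\bT\|^2&\le\|\bT_0\|^2+2\int_0^t\!\int_{\Oeta}\bG:\bT.\label{E3}
\end{align}

\begin{proposition}\label{prop:apriori}
Property \textup{(a)} and \eqref{E1}--\eqref{E3} imply \textup{(f)}. If in addition \textup{(b)} and \textup{(c)} hold and $\bT\ge0$, then \textup{(e)} holds.
\end{proposition}

\begin{proof}
By \eqref{lady} and Young's inequality, every matrix field $\bB\in W^{1,2}(\Oeta)$ satisfies
\begin{equation}\label{stretch}
4\int_{\Oeta}|\nabla\bu||\bB|^2\le\|\bB\|_{W^{1,2}(\Oeta)}^2+c\|\nabla\bu\|^2\|\bB\|^2.
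\end{equation}
Since $2\bG:\bT\le4|\nabla\bu||\bT|^2-2|\bT|^2+4\rho^2$, we get from \eqref{E2} and \eqref{E3} that
\[
\|\bT(t)\|^2+\int_0^t\|\bT\|_{W^{1,2}(\Oeta)}^2\le\|\bT_0\|^2+4t\|\rho_0\|^2+c\int_0^t\|\nabla\bu\|^2\|\bT\|^2.
\]
Gr\"onwall's lemma and \eqref{E2} give (f).

Test functions equal to $1$ and $\mathbb I$ on $\Omega\cup S_L$ show that $\int_{\Oeta}\rho$ is conserved and that
\[
\int_{\Oeta}\tr\bT(t)+2\int_0^t\!\int_{\Oeta}\tr\bT=\int_{\Omega_{\eta_0}}(\tr\bT_0+4t\rho_0)+2\int_0^t\!\int_{\Oeta}\bT:\nabla\bu.
\]
Adding this to \eqref{E1} cancels $\bT:\nabla\bu$. The forcing terms are at most $\int_0^t(\cE+\|\bff\|^2+\|g\|^2)$. As $\tr\bT\ge0$, Gr\"onwall's lemma gives (e).
\end{proof}

\section{Weak solutions}\label{sec:weak}

Extend $\bff$ and $g$ by zero for $t>T$. We call a quadruple \emph{admissible} on a time interval if there it satisfies (a)--(d), \eqref{E1}--\eqref{E3}, $\rho\ge0$ and $\bT\ge0$. By Proposition \ref{prop:apriori}, admissible quadruples are weak solutions. Theorem \ref{thm:main} will follow by iterating a local result.

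\begin{proposition}\label{prop:local}
For each integer $K>1/L$ there is $\tau_K>0$, depending otherwise only on the geometry and on a bound for the norms of $\bff$ and $g$, with the following property. If $\eta_0\in W^{2,2}(\omega)$ and the square-integrable functions $\bu_0,\eta_\star,\rho_0,\bT_0$ satisfy
\begin{equation}\label{K}
\|\eta_0\|_{L^\infty}\le L-\tfrac1K,\qquad\cE_0+\|\rho_0\|^2+\|\bT_0\|^2\le K,\qquad\rho_0\ge0,\qquad\bT_0\ge0,
\end{equation}
then there is an admissible quadruple on $(0,\tau_K)$ with these initial data.
\end{proposition}

Sections \ref{sec:ref}--\ref{sec:sign} prove this proposition. In them we fix $\ell=L-\frac1{2K}$ and write $I=(0,\tau)$. The numbers $R$ and $\tau=\tau_K$ are chosen in Section \ref{sec:galerkin}.

\subsection{The system on the reference domain}\label{sec:ref}

We identify the unknowns on $\Oeta$ with their compositions with $\bPsi_\eta$. The gradient then becomes $\nabla_\eta v=(\nabla v)(\nabla\bPsi_\eta)^{-1}$, and integrals acquire the weight $J_\eta$. Let
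\[
\cH_0=L^2(\Omega;\R^2)\times L^2(\omega)\times L^2(\Omega)\times L^2(\Omega;\R^{2\times2}_{\mathrm{sym}}).
\]
Define $\cH_1$ in the same way with $W^{1,2}$ in place of $L^2$. Let $\cH_2$ be $\cH_1$ with its second factor replaced by $W^{2,2}(\omega)$. Let $\cV$ be the closed subspace of all $w=(\bv,\xi,\psi,\bY)\in\cH_2$ with
\begin{equation}\label{constraint}
\Div\bv=0,\qquad\bv\circ\bvp=\xi\bn,
\end{equation}
and let $\overline{\cV}$ be its closure in $\cH_1$. None of these spaces depends on $\eta$. The geometry enters through the Piola map
\[
P_\eta w=\Big(A_\eta\bv,\ \frac{\xi}{1+\kappa\eta},\ \psi,\ \bY\Big),\qquad A_\eta=J_\eta^{-1}\nabla\bPsi_\eta.
\]

\begin{lemma}\label{lem:piola}
Let $\eta,\tilde\eta\in\cM$. Where time derivatives occur, let $\eta\in W^{1,2}(I;W^{1,2}(\omega))$ take values in $\cM$.
\begin{itemize}
\item[(i)] With constants depending only on the geometry, $\ell$ and $R$,
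\begin{gather*}
\|P_\eta^{\pm1}w\|_{\cH_j}\lesssim\|w\|_{\cH_j}\quad(j=0,1,2),\qquad
\|(P_\eta-P_{\tilde\eta})w\|_{\cH_2}\lesssim\|\eta-\tilde\eta\|_{W^{2,2}}\|w\|_{\cH_2},\\
\|(\partial_tP_\eta^{\pm1})w\|_{\cH_0}\lesssim\|\partial_t\eta\|_{W^{1,2}}\|w\|_{\cH_1}.
\end{gather*}
\item[(ii)] An element $w\in\cH_1$ satisfies \eqref{constraint} if and only if $(\bphi,\phi,\psi,\bY)=P_\eta w$ satisfies $\tr\nabla_\eta\bphi=0$ and $\bphi\circ\bvp=\phi\bn$.
\item[(iii)] Let $(\bu,\zeta,\rho,\bT)=P_\eta z$ with $z\in\overline{\cV}$ and $\zeta=\partial_t\eta$, and put $\bb=\bu-\chi\zeta\bn$. Then
\begin{equation}\label{reynolds}
\int_\Omega J_\eta\,\bb\cdot\nabla_\eta F=\int_\Omega F\,\partial_tJ_\eta\qquad\text{for all }F\in W^{1,4/3}(\Omega).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $a\in L^2(\omega)$ and $v\in W^{1,2}(\Omega)$. Applying $W^{1,2}(\omega)\subset L^\infty(\omega)$ for each fixed $s$, we find
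\begin{equation}\label{collar}
\int_\Sigma|a(y)|^2|v|^2\lesssim\|a\|^2\int_{\operatorname{supp}\chi}\|v(\cdot,s)\|_{L^\infty(\omega)}^2\,\mathrm ds\lesssim\|a\|^2\|v\|_{W^{1,2}(\Omega)}^2.
\end{equation}
Outside $\Sigma$ we have $A_\eta=\mathbb I$. On $\Sigma$, by \eqref{hanzawa}, the matrices $A_\eta^{\pm1}$ are $C^2$-functions of $(y,s,\eta,\partial_y\eta)$, and these arguments range over a compact set. Hence
\begin{gather*}
|A_\eta^{\pm1}|\lesssim1,\qquad|\nabla A_\eta^{\pm1}|\lesssim1+|\partial_y^2\eta|,\qquad
|\partial_tA_\eta^{\pm1}|\lesssim|\partial_t\eta|+|\partial_t\partial_y\eta|,\\
|A_\eta-A_{\tilde\eta}|+|\nabla(A_\eta-A_{\tilde\eta})|\lesssim\|\eta-\tilde\eta\|_{C^1}(1+|\partial_y^2\eta|)+|\partial_y^2(\eta-\tilde\eta)|.
\end{gather*}
The right-hand sides do not depend on $s$, so \eqref{collar} gives the estimates for the first component. Those for the second hold because $1+\kappa\eta$ is bounded away from zero and $W^{1,2}(\omega)$ and $W^{2,2}(\omega)$ are algebras.

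(ii) For $q\in C_c^1(\Omega)$ we have $\int_\Omega J_\eta(A_\eta\bv)\cdot\nabla_\eta q=\int_\Omega\bv\cdot\nabla q$, so the two divergence conditions are equivalent. By \eqref{hanzawa}, $A_\eta\bn=\frac{1+\kappa s}{1+\kappa r}\bn$. On $\partial\Omega$ this equals $\bn/(1+\kappa\eta)$, so the two boundary conditions are equivalent.

(iii) Let $\bv$ be the first component of $z$. As $\partial_tr=\chi\zeta$, the field
\[
\mathbf c=A_\eta^{-1}\bb=\bv-\frac{(1+\kappa r)\,\partial_tr}{1+\kappa s}\,\bn
\]
lies in $W^{1,2}_0(\Omega)$, and $J_\eta\bb\cdot\nabla_\eta F=\mathbf c\cdot\nabla F$. We have $\Div(a\bn)=(1+\kappa s)^{-1}\partial_s((1+\kappa s)a)$ for scalar $a$, and $\partial_s((1+\kappa r)\partial_tr)=\partial_t((1+\kappa r)\partial_sr)$. Thus $\Div\mathbf c=-\partial_tJ_\eta$, and we integrate by parts.
\end{proof}

We now write (b)--(d) as one equation. For $Z=(\bu,\zeta,\rho,\bT)$ and $W=(\bphi,\phi,\psi,\bY)$, collect the components defined on $\Omega$ in $U=(\bu,\rho,\bT)$ and $\Phi=(\bphi,\psi,\bY)$. Put $\bb=\bu-\chi\zeta\bn$, form $\bG$ with $\nabla_\eta\bu$, and set
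\begin{align*}
(Z,W)_\eta&=\int_\Omega J_\eta\,U\cdot\Phi+\int_\omega\zeta\phi,\\
\cF_\eta(Z;W)&=\int_\Omega J_\eta\big(U\cdot(\bb\cdot\nabla_\eta)\Phi-\nabla_\eta U:\nabla_\eta\Phi-\bT:\nabla_\eta\bphi+\bG:\bY+(\bff\circ\bPsi_\eta)\cdot\bphi\big)\\
&\quad+\int_\omega(g\phi-\partial_y\zeta\,\partial_y\phi).
\end{align*}
With $Z_0=(\bu_0,\eta_\star,\rho_0,\bT_0)$, we look for $\eta$ and $z$ such that
\begin{equation}\label{kin}
Z=P_\eta z,\qquad\partial_t\eta=\zeta,\qquad\eta(0)=\eta_0,
\end{equation}
and such that, for $W=P_\eta w$,
\begin{equation}\label{weak}
(Z,W)_\eta(t)-(Z_0,W(0))_{\eta_0}=\int_0^t\Big((Z,\partial_tW)_\eta+\cF_\eta(Z;W)-\int_\omega\partial_y^2\eta\,\partial_y^2\phi\Big).
\end{equation}
If $\eta$ takes values in $\cM$, then Lemma \ref{lem:piola}(i), H\"older's inequality and $W^{1,2}\subset L^4$ give
\begin{equation}\label{bound}
|(Z,\partial_tW)_\eta|+|\cF_\eta(Z;W)|\lesssim\|z\|_{\cH_0}\|\partial_tw\|_{\cH_0}+\big(1+\|z\|_{\cH_1}^2+\|\bff\|_{L^2(\Omega\cup S_L)}+\|g\|\big)\|w\|_{\cH_1}.
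\end{equation}

\begin{lemma}\label{lem:test}
Let $\eta:\overline I\to\cM$ and $z\in L^\infty(I;\cH_0)\cap L^2(I;\overline{\cV})$ satisfy \eqref{kin}. Suppose that, for $t$ outside one null set, \eqref{weak} holds for all time-independent $w$ in a dense subset of $\cV$. Then it holds for the same $t$ and all $w\in L^\infty(I;\cV)\cap W^{1,2}(I;\cH_0)$, and $(\eta,\bu,\rho,\bT)$ satisfies \textup{(a)--(d)}.
\end{lemma}

\begin{proof}
By \eqref{bound}, for time-independent $w$ the integrand in \eqref{weak} defines an element of $L^1(I;\cV^*)$. So, outside the null set, the functional $(Z,P_\eta\,\cdot\,)_\eta$ agrees with a function in $W^{1,1}(I;\cV^*)$ that has this derivative and the initial value $(Z_0,P_{\eta_0}\,\cdot\,)_{\eta_0}$. The product rule gives \eqref{weak} for $w\in C^1(\overline I;\cV)$. For general $w$, reflect at the ends of $I$ and mollify in time. The mollifications converge in $W^{1,2}(I;\cH_0)$, and boundedly a.e.\ in $\cV$. By \eqref{bound} and dominated convergence, \eqref{weak} passes to the limit.

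Property (a) follows from Lemma \ref{lem:piola}(i),(ii). Next take test functions as in Definition \ref{def}. We may assume that $\bY$ is symmetric, because $\bT$ and $\bG$ are. For $\widehat\psi=\psi\circ\bPsi_\eta$ we have
\[
\partial_t\widehat\psi=(\partial_t\psi)\circ\bPsi_\eta+\chi\zeta\bn\cdot\nabla_\eta\widehat\psi,
\qquad\text{that is,}\qquad
(D_t\psi)\circ\bPsi_\eta=\partial_t\widehat\psi+\bb\cdot\nabla_\eta\widehat\psi.
\]
This is the chain rule for smooth $\psi$, and it follows in general by mollification, since $\zeta\in L^2(I;L^\infty(\omega))$. The same holds for $\bphi$ and $\bY$. Hence $W=(\widehat{\bphi},\phi,\widehat\psi,\widehat{\bY})$ lies in $L^\infty(I;\cH_2)\cap W^{1,2}(I;\cH_0)$. By Lemma \ref{lem:piola}(i),(ii), $w=P_\eta^{-1}W$ is allowed in \eqref{weak}. For this $w$, \eqref{weak} is the sum of (b), (c) and (d). The individual identities follow because $(\bphi,\phi)$, $\psi$ and $\bY$ can be chosen independently.
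\end{proof}

\subsection{Galerkin approximation}\label{sec:galerkin}

If $\xi$ is the second component of an element of $\cV$, then $\int_\omega\xi|\partial_y\bvp|=0$ by \eqref{constraint}. Thus $\Xi(y)=\int_0^y\xi|\partial_y\bvp|$ is periodic, and we may define
\[
E\xi=\big(\nabla(\chi(s)\Xi(y))\big)^\perp,
\]
extended by zero outside $\Sigma$. Here $\perp$ is the rotation that takes the unit tangent to $\bn$. The field $E\xi$ is solenoidal and equals $\xi\bn$ on $\partial\Omega$. The linear map $E$ is bounded from $L^2$ to $L^2$ and from $W^{1,2}$ to $W^{1,2}$.

Take any dense sequence $(\bv_k,\xi_k,\psi_k,\bY_k)$ in $\cV$, and let $\cV_N\subset\cV$ be the span of
\[
(\bv_k,\xi_k,0,0),\quad(E\xi_k,\xi_k,0,0),\quad(0,0,\psi_k,0),\quad(0,0,0,\bY_k),\qquad k\le N.
\]
The Galerkin problem is to find $\eta^N$ and a $\cV_N$-valued $z^N=(\bv^N,\xi^N,\rho^N,\bT^N)$ that satisfy \eqref{kin} and \eqref{weak} for all $t$ and all $w\in\cV_N$.

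This is an ordinary differential equation. Indeed, the conditions on $\eta^N$ in \eqref{kin} say that
\begin{equation}\label{area}
\eta^N+\tfrac\kappa2(\eta^N)^2=\eta_0+\tfrac\kappa2\eta_0^2+h^N,\qquad h^N(t)=\int_0^t\xi^N.
\end{equation}
The map $s\mapsto s+\frac\kappa2s^2$ has positive derivative on $(-L,L)$. So \eqref{area} defines $\eta^N\in W^{2,2}(\omega)$ as a $C^1$-function of $h^N$, on the open subset of $\operatorname{span}\{\xi_1,\dots,\xi_N\}$ where $\|\eta^N\|_{L^\infty}<\ell$. The momentum $\mu^N=(Z^N,P_{\eta^N}\,\cdot\,)_{\eta^N}\in\cV_N^*$ determines $z^N$ through a positive definite Gram matrix, which is $C^1$ in $h^N$. Hence $\partial_th^N=\xi^N$ and \eqref{weak} form an initial value problem for $(h^N,\mu^N)$.

Its right-hand side is measurable in $t$, continuous in $(h^N,\mu^N)$, and locally bounded by an integrable function of $t$. For the force we use that $\eta\mapsto\bff(t)\circ\bPsi_\eta$ is continuous into $L^2(\Omega)$; this is clear for continuous $\bff(t)$ and follows in general by density. Carath\'eodory's theorem gives an absolutely continuous solution, which extends for as long as $(h^N,\mu^N)$ stays in a compact subset of the domain.

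By the product rule, \eqref{weak} also holds for absolutely continuous $w$ with values in $\cV_N$. Take in turn
\[
w=(\bv^N,\xi^N,0,0),\qquad w=(0,0,\rho^N,0),\qquad w=(0,0,0,\bT^N).
\]
For $\theta=\bu^N,\rho^N,\bT^N$, the identity \eqref{reynolds} with $F=\frac12|\theta|^2$ gives
\[
\int_\Omega J_{\eta^N}\,\theta\cdot\big(\partial_t\theta+(\bb^N\cdot\nabla_{\eta^N})\theta\big)=\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega J_{\eta^N}|\theta|^2.
\]
We obtain \eqref{E1}--\eqref{E3} as equalities, with $Z^N(0)$ in place of $Z_0$. By \eqref{weak} at $t=0$, each of the three blocks of $Z^N(0)$ is an orthogonal projection, for $(\cdot,\cdot)_{\eta_0}$, of the corresponding block of $Z_0$. So the Galerkin solution satisfies \eqref{E1}--\eqref{E3} as stated.

We next find a common interval of existence. The constants $C_i$ below depend only on $K$, the geometry and the bound for the forces. Consider a time $t\le1$ up to which the solution exists and $\int_0^t\|\bT^N\|^2\le1$. Then \eqref{E1}, Young's inequality and Gr\"onwall's lemma give
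\[
\sup_{(0,t)}\cE^N+\int_0^t\cD^N\le C_1.
\]
Thus $\eta^N$ takes values in $\cM$ with $R=\sqrt{C_1}$. Estimate (f) from Proposition \ref{prop:apriori} and the embedding $W^{1,2}(\omega)\subset L^\infty(\omega)$ now yield
\[
\int_0^t\|\bT^N\|^2\le C_2t,\qquad\|\eta^N(t)-\eta_0\|_{L^\infty}\le\int_0^t\|\partial_t\eta^N\|_{L^\infty}\le C_3\sqrt t.
\]
Choose $\tau\le1$ with $C_2\tau\le\frac12$ and $C_3\sqrt\tau\le\frac1{4K}$. Up to time $\tau$, the integral $\int_0^t\|\bT^N\|^2$ cannot reach $1$, and $\|\eta^N\|_{L^\infty}\le\ell-\frac1{4K}$. Hence the solution exists on $[0,\tau]$ and obeys these bounds and (f) there.

By Lemma \ref{lem:piola}(i), $z^N$ is bounded in $L^\infty(I;\cH_0)\cap L^2(I;\cH_1)$. The $\eta^N$ take values in the compact set $\cM\subset C^1(\omega)$ and are uniformly Lipschitz in time into $L^2(\omega)$. By weak compactness and the Arzel\`a--Ascoli theorem, along a subsequence,
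\begin{equation}\label{conv}
\eta^N\to\eta\ \text{ in }C(\overline I;C^1(\omega)),\qquad z^N\rightharpoonup z\ \text{ in }L^2(I;\overline{\cV}).
\end{equation}
Here $\eta$ takes values in $\cM$, $z\in L^\infty(I;\cH_0)$, and \eqref{kin} holds.

\subsection{Compactness}

\begin{lemma}\label{lem:hopf}
We have $z^N\to z$ in $L^2(I;\cH_0)$.
\end{lemma}

\begin{proof}
The bilinear forms $m^N(w,\tilde w)=(P_{\eta^N}w,P_{\eta^N}\tilde w)_{\eta^N}$ are uniformly bounded and coercive on $\cH_0$. Their coefficients converge uniformly by \eqref{conv}. Put $e^N=z^N-z$ and fix $w\in\cV_M$. By \eqref{weak} and \eqref{bound}, the functions $m^N(z^N,w)$, $N\ge M$, are bounded in $W^{1,1}(I)$ and hence precompact in $L^2(I)$. Therefore $m^N(e^N,w)$, which tends to zero weakly in $L^2(I)$, does so strongly.

Let $Q_M$ be the $\cH_0$-orthogonal projection onto $\cV_M$. Then $Q_Mw\to w$ in $\cH_0$ for each $w\in\overline{\cV}$. The convergence is uniform on the unit ball of $\overline{\cV}$, which is compact in $\cH_0$ by Rellich's theorem. So $\|w-Q_Mw\|_{\cH_0}\le\varepsilon_M\|w\|_{\cH_1}$ on $\overline{\cV}$ with $\varepsilon_M\to0$, and
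\[
\int_I\|e^N\|_{\cH_0}^2\lesssim\int_Im^N(e^N,e^N)\le\int_Im^N(e^N,Q_Me^N)+C\varepsilon_M.
\]
Expanding $Q_Me^N$ in an orthonormal basis of $\cV_M$, we see from the first paragraph that the last integral tends to zero as $N\to\infty$. Now let $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:bending}
We have $\eta^N\to\eta$ in $L^2(I;W^{2,2}(\omega))$.
\end{lemma}

\begin{proof}
For $N\ge M$ put $h=h^N-h^M$ and $d=\eta^N-\eta^M$. The function $w=(Eh,h,0,0)$ takes values in $\cV_N$. As $N\ge M\to\infty$, we have $w\to0$ in $C(\overline I;\cH_1)$ by \eqref{area} and \eqref{conv}. Since $\partial_th=\xi^N-\xi^M$, Lemma \ref{lem:hopf} gives $\partial_tw\to0$ in $L^2(I;\cH_0)$. Use $w$ in the $N$-th Galerkin equation at $t=\tau$. By \eqref{bound}, every term other than the bending term tends to zero. Hence
\[
\int_I\int_\omega\partial_y^2\eta^N\,\partial_y^2\phi\to0,\qquad\text{where}\quad
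\phi=\frac{h}{1+\kappa\eta^N}=d-\frac{\kappa\,d^2}{2(1+\kappa\eta^N)}
\]
by \eqref{area}. Moreover, $\|\phi-d\|_{W^{2,2}}\lesssim\|d^2\|_{W^{2,2}}\lesssim\|d\|_{C^1}\|d\|_{W^{2,2}}\to0$ uniformly in time. Thus
\[
\int_I\int_\omega\partial_y^2\eta^N\,(\partial_y^2\eta^N-\partial_y^2\eta^M)\to0\qquad\text{as }N\ge M\to\infty.
\]
We know that $\partial_y^2\eta^N\rightharpoonup\partial_y^2\eta$ in $L^2(I\times\omega)$. Letting first $N$ and then $M$ tend to infinity gives $\limsup_N\int_I\|\partial_y^2\eta^N\|^2\le\int_I\|\partial_y^2\eta\|^2$. So the convergence is strong.
\end{proof}

\subsection{Limit of the Galerkin system}\label{sec:limit}

Pass to a further subsequence such that, for $t$ outside a null set, $Z^N(t)\to Z(t)$ in $\cH_0$ and $\eta^N(t)\to\eta(t)$ in $W^{2,2}(\omega)$. Fix $w\in\bigcup_M\cV_M$ and put $W^N=P_{\eta^N}w$, $W=P_\eta w$. The coefficients $J_{\eta^N}$ and $(\nabla\bPsi_{\eta^N})^{-1}$ converge uniformly, and $\bff\circ\bPsi_{\eta^N}\to\bff\circ\bPsi_\eta$ in $L^2(I\times\Omega)$. Furthermore,
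\begin{align*}
&Z^N\to Z\ \text{ in }L^6(I;\cH_0),&&Z^N\rightharpoonup Z\ \text{ in }L^2(I;\cH_1),\\
&U^N\to U\ \text{ in }L^3(I;L^4(\Omega)),&&\bb^N\to\bb\ \text{ in }L^3(I;L^4(\Omega)),\\
&W^N\to W\ \text{ in }L^3(I;\cH_2),&&\partial_tW^N\rightharpoonup\partial_tW\ \text{ in }L^2(I;\cH_0).
\end{align*}
The first line follows from Lemma \ref{lem:hopf} and the uniform bounds. The second follows from the first and \eqref{lady}. The third follows from Lemmas \ref{lem:piola}(i) and \ref{lem:bending} and the uniform bounds.

In the convective term of \eqref{weak}, the three factors converge strongly in $L^3(I;L^4)$, $L^3(I;L^4)$ and $L^3(I;L^2)$. Every other term under the time integral pairs a factor that converges weakly in space-time $L^2$ with one that converges strongly there. For the quadratic part of $\bG:\bY$, the strongly convergent factor is a product of $\bT^N$ with the fixed $\bY\in L^4(\Omega)$. Hence \eqref{weak} holds for $(\eta,z)$ outside the null set, and Lemma \ref{lem:test} gives (a)--(d).

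The right-hand side of \eqref{E1} converges for the same reason. Also $\cE^N(t)\to\cE(t)$ for a.e.\ $t$, and $\int_0^t\cD\le\liminf_N\int_0^t\cD^N$ by weak lower semicontinuity. So the limit satisfies \eqref{E1}.

\subsection{Estimates and positivity for the solute}\label{sec:sign}

It remains to prove \eqref{E2}, \eqref{E3} and the two sign conditions for the limit. All four come from one lemma. On $\R$ or $\R^{2\times2}_{\mathrm{sym}}$, let $\Pi$ be either the identity or the negative part, which replaces positive eigenvalues by zero. In each case $\Pi$ is the nearest-point projection onto a closed convex cone. Consequently, $\Pi$ is the gradient of $F(a)=\frac12|\Pi a|^2$, and
\begin{equation}\label{firm}
|\Pi a-\Pi\tilde a|^2\le(\Pi a-\Pi\tilde a)\cdot(a-\tilde a).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $(\theta,G)$ be $(\rho,0)$ or $(\bT,\bG)$, with initial datum $\theta_0$. Then, for a.e.\ $t$,
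\[
\|\Pi\theta(t)\|^2+2\int_0^t\|\nabla\Pi\theta\|^2\le\|\Pi\theta_0\|^2+2\int_0^t\!\int_{\Oeta}G\cdot\Pi\theta.
\]
\end{lemma}

\begin{proof}
Write $J=J_\eta$ and $X=L^2(I;W^{1,2}(\Omega))\cap L^4(I\times\Omega)$. By \eqref{lady}, $U$ and $\bb$ lie in $X$. So $G$ and $(\bb\cdot\nabla_\eta)\theta$ lie in $L^{4/3}(I\times\Omega)$. The formula \eqref{hanzawa} for $J$ does not contain $\partial_y\eta$. Hence $J^{\pm1}$ and $\nabla J$ are bounded, and $\partial_tJ\in L^2(I;L^\infty(\Omega))$.

For $\sigma\in W^{1,2}(\Omega)$, Lemma \ref{lem:test} therefore allows us to test the equation for $\theta$ in \eqref{weak} with $\sigma/J$. Applying \eqref{reynolds} to the function $\theta\cdot\sigma/J$, we find that $\theta$ has the initial value $\theta_0$ in $W^{1,2}(\Omega)^*$ and that
\begin{equation}\label{dt}
\langle\partial_t\theta,\sigma\rangle=\int_\Omega\big(G-(\bb\cdot\nabla_\eta)\theta\big)\cdot\sigma-\int_\Omega J\,\nabla_\eta\theta:\nabla_\eta(\sigma/J).
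\end{equation}
Thus $\partial_t\theta\in L^{4/3}(I\times\Omega)+L^2(I;W^{1,2}(\Omega)^*)=X^*$.

We now follow the usual proof of the Lions--Magenes lemma. Reflect $\theta$ evenly at the ends of $I$ and mollify in time. Then $\theta_\epsilon\to\theta$ in $X$ and $\partial_t\theta_\epsilon\to\partial_t\theta$ in $X^*$. The difference $\vartheta$ of two mollifications satisfies
\[
\sup_I\|\vartheta\|_{L^2(\Omega)}^2\le\tau^{-1}\|\vartheta\|_{L^2(I\times\Omega)}^2+2\|\partial_t\vartheta\|_{X^*}\|\vartheta\|_X,
\]
so $\theta_\epsilon\to\theta$ in $C(\overline I;L^2(\Omega))$ as well. Since $\Pi$ is Lipschitz, $J\Pi\theta_\epsilon$ is bounded in $X$ and converges weakly there to $J\Pi\theta$. The chain rule for $\theta_\epsilon$ therefore passes to the limit:
\[
\Big[\int_\Omega JF(\theta)\Big]_0^t=\int_0^t\!\int_\Omega F(\theta)\,\partial_tJ+\int_0^t\langle\partial_t\theta,J\Pi\theta\rangle.
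\]
Insert \eqref{dt}. The transport term is $-\int_\Omega J\,\bb\cdot\nabla_\eta F(\theta)$, which cancels the term with $\partial_tJ$ by \eqref{reynolds}. Finally, \eqref{firm} applied to difference quotients in $\Oeta$ gives $\nabla\theta:\nabla\Pi\theta\ge|\nabla\Pi\theta|^2$ a.e.
\end{proof}

With $\Pi$ the identity, the lemma gives \eqref{E2} and \eqref{E3}. Now let $\Pi$ be the negative part, so that $\Pi\rho_0=0$ and $\Pi\bT_0=0$. The lemma gives $\rho\ge0$ at once. The matrix $\bB=\Pi\bT$ satisfies $\bT\bB=\bB\bT=\bB^2$ and $\tr\bB\le0$. Hence
\[
\bG:\bB=2\nabla\bu:\bB^2-2|\bB|^2+2\rho\tr\bB\le2|\nabla\bu||\bB|^2-2|\bB|^2.
\]
The lemma and \eqref{stretch} yield $\|\bB(t)\|^2\le c\int_0^t\|\nabla\bu\|^2\|\bB\|^2$. By Gr\"onwall's lemma $\bB=0$, that is, $\bT\ge0$. This proves Proposition \ref{prop:local}.

\subsection{Continuation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start at $t_0=0$. Given the state at time $t_j$, let $K_j>1/L$ be the least integer for which it satisfies \eqref{K}. Proposition \ref{prop:local} gives an admissible quadruple on $(t_j,t_j+\tau_{K_j})$. Choose $t_{j+1}$ in the second half of this interval and outside all exceptional null sets, and use the state at $t_{j+1}$ as the next initial datum. The displacement is continuous across the junctions, and the relations (b)--(d) and \eqref{E1}--\eqref{E3} add over consecutive intervals. So the concatenation is admissible on every $(0,t_j)$, and \eqref{E1}--\eqref{E3} hold at each $t_j$. If some $t_j\ge T$, we are in case (i).

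Otherwise $t_j\uparrow T_*\le T$. Then $\tau_{K_j}\to0$, so the integers $K_j$ are unbounded. By (e), $\eta$ belongs to $L^\infty(0,T_*;W^{2,2}(\omega))\cap W^{1,\infty}(0,T_*;L^2(\omega))$ and hence extends continuously to $[0,T_*]\times\omega$. Suppose that $\|\eta(T_*)\|_{L^\infty}<L$. Then all $\eta(t)$ lie in one set $\cM$, so (e) and (f) hold on $(0,t_j)$ with constants independent of $j$. Together with \eqref{stretch}, they bound the right-hand sides of \eqref{E1}--\eqref{E3} at $t_j$ uniformly. This makes $K_j$ bounded, a contradiction. Hence $\|\eta(T_*)\|_{L^\infty}=L$, which is case (ii).
\end{proof}

\section{Conclusion}

Weak solutions of the two-dimensional Oldroyd-B shell problem can be built from one Galerkin approximation, much as for the Navier--Stokes equations on a fixed domain. The moving boundary adds two things: the multiplier estimate \eqref{collar}, which makes the Piola map bounded at the energy level, and the test in Lemma \ref{lem:bending}. The argument depends on the dimension through \eqref{lady}, \eqref{collar} and $W^{2,2}(\omega)\subset C^1(\omega)$, and on the viscosity of the shell through the bound for $\partial_t\partial_y\eta$.

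\end{document}
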